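\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sz}{\mathrm{Sz}}

\begin{document}

\title{Simple groups and free actions on products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We show that no non-abelian finite simple group acts freely and homologically trivially on a product of spheres of equal dimension.
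This is deduced from a fixed point theorem, valid for every prime $p$ and any number of spheres, for groups containing a copy of $(\ZZ/p)^2$ whose subgroups of order $p$ are all conjugate.
We also extend restrictions on normalizers due to Oliver, Carlsson, and Silverman.
\end{abstract}

\section{Introduction}

An action of a finite group $G$ on a space $X$ is called \emph{homologically trivial} iff $G$ acts trivially on $H_*(X;\ZZ)$.
Every finite group acts freely on $(S^n)^k$ for some $n$ and $k$ \cite{oliver}.
Every finite group also acts freely and homologically trivially on a product of spheres whose dimensions are allowed to differ, by work of \"Unl\"u--Yal\c c\i n \cite{unluyalcin} and Davis \cite{davis}.

It is an old problem to decide which finite groups meet both demands at once, by acting freely and homologically trivially on some $(S^n)^k$.
Oliver \cite{oliver} discovered that $A_4$ does not.
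Carlsson \cite{carlssonrestrictions} then considered an element of odd prime order $\ell$ normalizing an elementary abelian $2$-subgroup $E$ of such a group.
He showed that it must centralize $E$ when $\ell$ is $3$ or $7$, while for other primes he obtained divisibility conditions on $n+1$.
Silverman \cite{silverman} excluded automorphisms of $E=(\ZZ/2)^d$ of order $2^d-1$ (and of order $5$ when $d=4$), under the assumption that the number of spheres is $k=d$.
At odd primes, the group $(\ZZ/p)^2\rtimes\SL_2(p)$ was excluded for $k=2$ by Okay--Yal\c c\i n \cite{okayyalcin}.
As far as we know, the problem has remained open even for simple groups: neither $\SL_2(32)$ nor the Suzuki group $\Sz(32)$ is ruled out by these results.

Our main result gives an obstruction which is independent of $n$ and $k$ and which depends only on conjugacy of cyclic subgroups.
It settles the problem for simple groups.
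Throughout, a \emph{$G$-space} is either a finite-dimensional $G$-CW-complex or a topological manifold with a continuous action of $G$.

\begin{theorem}\label{main}
Let $p$ be a prime, and let $G$ be a finite group with a subgroup $K\cong(\ZZ/p)^2$ whose subgroups of order $p$ are all conjugate in $G$.
Let $X$ be a $G$-space with the mod $p$ cohomology ring of $(S^n)^k$, where $n,k\geq 1$.
If $G$ acts trivially on $H^n(X;\FF_p)$, then every element of $K$ has a fixed point in $X$.
\end{theorem}

(The conjugating elements are not required to normalize $K$.
In the new applications below, they do not.)

The proof has an algebraic half and a topological half.
In \S\ref{mainsection}, we prove a rigidity theorem for Steenrod operations on free modules over $\FF_p[x,y]$ (Theorem \ref{rigidity}).
It produces a $\GL_2(\FF_p)$ symmetry which need not come from any element of $G$.
In \S\ref{topology}, we attach such a module to a group action and deduce Theorem \ref{main}.

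The next two results are obtained from the case $p=2$ in \S\ref{involutions}.
The first of them uses the classification of finite simple groups, via \cite{barryward}; nothing else in this paper does.

\begin{corollary}\label{simple}
No non-abelian finite simple group acts freely and homologically trivially on a product of spheres of equal dimension.
In fact, if such a group acts freely on a space with the mod $2$ cohomology ring of $(S^n)^k$, then it acts faithfully on the mod $2$ cohomology in degree $n$.
\end{corollary}

\begin{corollary}\label{normalizers}
Let $G$ act freely on a space $X$ with the mod $2$ cohomology ring of $(S^n)^k$, and trivially on $H^n(X;\FF_2)$.
Let $\sigma\in G$ normalize a subgroup $E\cong(\ZZ/2)^d$ with $d\geq 2$.
\begin{enumerate}
\item The automorphism of $E$ induced by $\sigma$ does not have order $2^d-1$.
\item If $\sigma$ has odd prime order $\ell$, and $1$ is a sum of two $\ell$th roots of unity in $\overline\FF_2$, then $\sigma$ centralizes $E$.
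\end{enumerate}
\end{corollary}

The first assertion removes the hypothesis $k=d$ from Silverman's theorem on elements of order $2^d-1$.
The second applies to every Mersenne prime, and to some others such as $73$; the cases $\ell=3$ and $\ell=7$ are those of Oliver and Carlsson.

\begin{remark}
We do not classify all the groups which act.
In particular, we have not been able to decide whether Corollary \ref{normalizers}(2) holds for every odd prime $\ell$.
The first case not covered is $(\ZZ/2)^4\rtimes\ZZ/5$, which contains no four-group with conjugate involutions.
\end{remark}

\section{The main induction}\label{mainsection}

The goal of this section is Theorem \ref{rigidity}.
We first explain informally why it is needed and how it is proved, taking $p=2$ for simplicity.

Suppose that $K$ acts freely on $X$.
The generators of $H^n(X)$ transgress to classes in $H^{n+1}(BG)$, whose restrictions to $K$ are binary forms $e_1,\ldots,e_k$.
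These forms have no common zero, and the ideal they generate is closed under Steenrod squares.
When $G=A_4$, they are moreover invariant under a rotation of order three.
There are no invariant linear forms, so $\Sq^1e_a=0$, and Oliver reaches a contradiction by repeatedly extracting square roots.

Under our hypothesis, all we know is that each $e_a$ takes the same value at the three nonzero points of $\FF_2^2$.
No argument about the ideal alone can exploit this (Example \ref{idealexample}).
We therefore keep track of the way in which $\Sq^ie_a$ lies in the ideal.
For $i<n$, there are preferred matrices $m_i$ with $\Sq^ie=m_ie$.
They are characteristic classes of the fibration over $BG$ with fiber $X$, defined as Thom \cite{thom} defined the Stiefel--Whitney classes.
Each $m_i$ also takes the same value at the three points, and together they are constrained by the relations of the Steenrod algebra.

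We show that this forces the $m_i$ to be invariant under $\GL_2(\FF_2)$, for $i$ up to a suitable bound.
If $m_c$ is the first one which is not, consider the difference $\delta$ between $m_c$ and one of its translates.
It vanishes at the three points.
The relations show that $\delta$ satisfies equations of the same kind as $e$, with coefficients made from the earlier $m_i$, which are invariant.
Root extraction thus applies to $\delta$, and it reduces the entries of $\delta$ to quadratic forms.
A quadratic form with three zeros vanishes, which completes the induction.
Once the $m_i$ are known to be invariant, root extraction applies to $e$ as well.

\medskip

We now give the details, for an arbitrary prime $p$.
Let $S=\FF_p[x,y]$, and let $S_d$ denote the space of forms of degree $d$.
Let $\cA$ be the Hopf algebra of reduced powers $P^i$, where $P^i$ means $\Sq^i$ if $p=2$.
We grade $\cA$ by \emph{weight}, with $\left|P^i\right|=i$.
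It acts on $S$ by the Cartan formula and the rule $\sum_iP^iz=z+z^p$ for linear forms $z$, so an operation of weight $i$ raises degree by $(p-1)i$.
In particular, $P^1$ acts as the derivation $x^p\partial_x+y^p\partial_y$.
If $b$ is a power of $p$, then
\begin{equation}\label{frobenius}
P^i(f^b)=\begin{cases}(P^{i/b}f)^b&\text{if }b\mid i,\\0&\text{otherwise.}\end{cases}
\end{equation}

The action of $\Gamma=\GL_2(\FF_p)$ on $S$ commutes with $\cA$, so the ring of invariants $D=S^\Gamma$ is preserved by $\cA$.
Dickson \cite{dickson} showed that $D=\FF_p[Q,\Delta]$ for forms $Q$ and $\Delta$ of degrees $p^2-p$ and $p^2-1$.
Hence
\begin{equation}\label{dicksongap}
D\cap S_{p-1}=0,\qquad\text{and}\qquad D\cap S_{2(p-1)}=0\quad\text{if $p$ is odd.}
\end{equation}
Finally, the form $L=x^py-xy^p$ is the product of $p+1$ pairwise non-proportional linear forms, and it satisfies $P^1L=0$.

\begin{lemma}\label{elementary}
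Let $f\in S_d$.
\begin{enumerate}
\item If $f$ vanishes on $\FF_p^2\setminus 0$, then $L$ divides $f$; in particular $f=0$ if $d\leq p$.
\item We have $(P^1f)(g)=d\cdot f(g)$ for $g\in\FF_p^2$.
\item If $p\mid d$ and $P^1f=0$, then $f$ is a $p$th power.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear, and the second is Euler's identity.
For the third, we have $xf_x+yf_y=0$ and $x^pf_x+y^pf_y=0$.
This linear system has determinant $-L\ne 0$, so $f_x=f_y=0$.
\end{proof}

\begin{example}\label{idealexample}
Let $p=2$, let $d\geq 4$ be even, and let $V\subseteq S_d$ consist of the forms which are constant on $\FF_2^2\setminus 0$.
Thus $V$ is spanned by $LS_{d-3}$ and one form with constant value $1$.
By Lemma \ref{elementary}, we have $\Sq^1V\subseteq LS_{d-2}\subseteq S_1V$.
We also have $S_2V=S_{d+2}$, since quadratic forms take arbitrary values at the three points.
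The ideal generated by $V$ therefore has finite codimension and is closed under all Steenrod squares.
\end{example}

\begin{lemma}\label{linearroots}
Let $b$ be a power of $p$, and let $f,f_1,\ldots,f_s\in S$.
If $f^b\in\sum_jDf_j^b$, then $f\in\sum_jDf_j$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the fraction field of $S$, and let $\Omega^b$ be its subfield of $b$th powers.
The extension $\Omega/\FF_p(Q,\Delta)$ is Galois, hence separable, so $\Omega=\Omega^b(Q,\Delta)$.
Since $[\Omega:\Omega^b]=b^2$, the monomials $Q^i\Delta^j$ with $0\leq i,j<b$ form a basis of $\Omega$ over $\Omega^b$.
Taking the coefficient of $1$ defines an $\Omega^b$-linear projection $\Omega\to\Omega^b$, which sends each element of $D$ to the $b$th power of an element of $D$.
Apply this projection to the given expression for $f^b$, and take $b$th roots.
\end{proof}

\begin{definition}
A subspace $V\subseteq S_d$ is called \emph{$r$-stable} iff $P^iV\subseteq DV$ for $1\leq i\leq r$, where $DV$ denotes the $D$-submodule generated by $V$.
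\end{definition}

By \eqref{dicksongap}, a $1$-stable subspace is annihilated by $P^1$.
The following lemma is a version of Oliver's descent \cite{oliver}.

\begin{lemma}[Root extraction]\label{roots}
Let $V\subseteq S_d$ be $r$-stable, and let $b$ be a power of $p$ dividing $d$.
Suppose that $b=1$ or $b\leq pr$.
Then $V=\{f^b:f\in V'\}$ for a subspace $V'\subseteq S_{d/b}$, which is $\lfloor r/b\rfloor$-stable.
\end{lemma}

\begin{proof}
By induction on $b$, it is enough to treat the case $b=p$ and $r\geq 1$.
Then $P^1V=0$, so $V$ consists of $p$th powers by Lemma \ref{elementary}(3), and their $p$th roots form a subspace $V'$.
For $f\in V'$ and $pi\leq r$, we have $(P^if)^p=P^{pi}(f^p)\in DV$.
Thus $P^if\in DV'$ by Lemma \ref{linearroots}.
\end{proof}

The next lemma contains the relations in $\cA$ which we will use.

\begin{lemma}\label{relations}
Let $c=p^j$ with $j\geq 1$, and let $\cB\subseteq\cA$ be the subalgebra generated by the $P^i$ with $i<c$.
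Let $\alpha\in\cA$ have weight $a$, where $0<a<c$ and $a$ is not of the form $c/p+c/p^2+\cdots+c/p^i$ with $1\leq i\leq j$.
Then
\begin{equation}\label{relation}
\alpha P^c=\beta_0+\sum_{s\geq 1}\alpha_sP^c\beta_s
\end{equation}
for homogeneous elements $\beta_0,\alpha_s,\beta_s\in\cB$ with $\left|\alpha_s\right|<a$.
\end{lemma}

\begin{proof}
The algebra $\cA$ is generated by the $P^{p^i}$ and has the Milnor basis $P(r_1,r_2,\ldots)$, of weights $\sum_ir_id_i$ where $d_i=1+p+\cdots+p^{i-1}$.
The subalgebra $\cB$ is a Hopf subalgebra, with basis those $P(r_1,\ldots,r_j)$ for which $r_i<p^{j+1-i}$ (see \cite[\S 8]{milnor} and \cite[Chapter 15]{margolis}).
Since a connected graded Hopf algebra is free over any Hopf subalgebra \cite[Theorem 4.4]{milnormoore}, the quotient $\cA/\cA\cB^+$ (where $\cB^+$ is the part of positive weight) has Poincar\'e series
\begin{equation*}
\prod_{i=1}^{j+1}\bigl(1-t^{d_ip^{j+1-i}}\bigr)^{-1}\prod_{i>j+1}\bigl(1-t^{d_i}\bigr)^{-1}.
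\end{equation*}
The exponents in the first product are $c$, $c+c/p$, \dots, $c+c/p+\cdots+1$, and those in the second are at least $2c$.
This quotient thus vanishes in weight $c+a$, so $\alpha P^c\in\cA\cB^+$.
A monomial in the generators $P^{p^i}$ of weight less than $2c$ lies either in $\cB$ or in $\cB P^c\cB$, and \eqref{relation} follows.
\end{proof}

\begin{definition}
A \emph{Thom module of length $R$} is a free graded module $M$ over $S/S_{>R}$, with basis $w_1,\ldots,w_k$ in degree zero, together with an action of $\cA$.
We require that $P^i$ raise degree by $(p-1)i$ and that $P^i(fu)=\sum_j(P^jf)(P^{i-j}u)$ for $f\in S$ and $u\in M$.

Write $w$ for the column of basis vectors.
For homogeneous $\theta\in\cA$ with $(p-1)\left|\theta\right|\leq R$, define a $k\times k$ matrix of forms $m(\theta)$ by $\theta w=m(\theta)w$, and set $m_i=m(P^i)$.
We call $M$ \emph{balanced} iff each $m_i$ is constant as a function on $\FF_p^2\setminus 0$.
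\end{definition}

\begin{example}
A product of linear forms generates an $\cA$-invariant ideal of $S$, which gives a Thom module with $k=1$ after shifting degrees and truncating.
For $p=2$ and the product $L$, we have $m_1=0$, $m_2=x^2+xy+y^2$, and $m_3=L$, so this module is balanced.
\end{example}

\begin{theorem}[Rigidity]\label{rigidity}
Let $q\geq 1$ be a power of $p$, and let $M$ be a balanced Thom module of length $R\geq(p+1)q-2$.
Then the entries of $m_1,\ldots,m_q$ lie in $D$.
\end{theorem}

\begin{proof}
Suppose not, and let $c\leq q$ be least such that $m_c$ is not $\Gamma$-invariant.
Choose $\gamma\in\Gamma$ with $\delta:=m_c-\gamma m_c\ne 0$, and let $V\subseteq S_{(p-1)c}$ be the span of the entries of $\delta$.
Since $M$ is balanced, every element of $V$ vanishes on $\FF_p^2\setminus 0$.
In particular $c>1$, by Lemma \ref{elementary}(1).

Let $\gamma$ act on $M$ through the coefficients of $w_1,\ldots,w_k$.
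Conjugating by $\gamma$ gives a second Thom module structure on $M$, with matrices $\gamma m_i$.
By the Cartan formula, the two actions of $P^i$ on $M$ coincide for $i<c$, and the two actions of $P^c$ differ by the $S$-linear map $w\mapsto\delta w$.
Thus $P^c$ does not lie in the subalgebra $\cB$ generated by the earlier $P^i$, which means that $c$ is a power of $p$.
Write $c=pb$.
Note that $m(\beta)$ has entries in $D$ for every $\beta\in\cB$ for which it is defined, by minimality of $c$.

Let $\alpha\in\cA$ have weight $a$, where either $0<a<b$, or $p$ is odd and $a=2b$.
We claim that
\begin{equation}\label{lowering}
\alpha V\subseteq\sum_{\left|\theta\right|<a}D\cdot\theta V.
\end{equation}
Lemma \ref{relations} applies to $\alpha$, since $a<c$ and the excluded weights all lie in the interval $[b,2b)$.
Apply both sides of \eqref{relation} to $w$ using each of the two actions, and subtract.
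The elements of $\cB$, which include $\alpha$, act in the same way in both, so we obtain
\begin{equation}\label{difference}
\alpha(\delta w)=\sum_s\alpha_s\bigl(m(\beta_s)\,\delta w\bigr).
\end{equation}
This identity takes place in degree $(p-1)(c+a)$.
That is at most $(p-1)(c+2b)=(p+1)c-2b\leq R$, so we may compare coefficients of the basis vectors.
Expand both sides of \eqref{difference} by the Cartan formula.
The left side contributes the matrix obtained by applying $\alpha$ to the entries of $\delta$.
Every other term, on either side, is the product of an element of $D$ with the result of applying an operation of weight less than $a$ to an entry of $\delta$.
This proves \eqref{lowering}.

By \eqref{lowering} and induction on $a$, we have $\alpha V\subseteq DV$ whenever $\left|\alpha\right|<b$.
Thus $V$ is $(b-1)$-stable.
Since $b=1$ or $b\leq p(b-1)$, Lemma \ref{roots} shows that $V$ consists of the $b$th powers of the elements of a subspace $V'\subseteq S_{p(p-1)}$.
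Fix a nonzero $f\in V'$.
It vanishes on $\FF_p^2\setminus 0$.
For $p=2$ it has degree $2$, which contradicts Lemma \ref{elementary}(1).

It remains to treat odd $p$.
By \eqref{frobenius}, an operation of weight less than $2b$ annihilates $V$ unless its weight is $0$ or $b$, and in the latter case it acts as a multiple of $P^b$.
Hence \eqref{lowering} for $\alpha=P^{2b}$, together with Lemma \ref{linearroots}, gives
\begin{equation*}
P^2f\in DV'+D\cdot P^1V'.
\end{equation*}
For degree reasons, the coefficients may be taken in $D\cap S_{2(p-1)}$ and $D\cap S_{p-1}$, which are zero by \eqref{dicksongap}.
Therefore $P^1P^1f=2P^2f=0$.
The form $L\cdot P^1f$ has degree $p(p+1)$ and is annihilated by $P^1$, so it is a $p$th power by Lemma \ref{elementary}(3).
It is divisible by the square-free form $L$, hence by $L^p$.
Comparing degrees, we find that $P^1f=\lambda L^{p-1}$ for some $\lambda\in\FF_p$.

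Now write $f=L^jh$ with $L\nmid h$.
We have $j\geq 1$ since $f$ vanishes on $\FF_p^2\setminus 0$, and $j\leq p-2$ since $f$ has degree $p(p-1)$.
Thus $P^1h=\lambda L^{p-1-j}$ vanishes on $\FF_p^2$.
The degree of $h$ is congruent to $-j$ modulo $p$, so is prime to $p$.
Lemma \ref{elementary}(2) now shows that $h$ vanishes on $\FF_p^2$, so $L\mid h$, a contradiction.
\end{proof}

\section{From actions to Thom modules}\label{topology}

We now prove Theorem \ref{main}.
Let $G$, $K$, and $X$ be as in its statement, and take all cohomology with coefficients in $\FF_p$.
The subgroups of order $p$ in $K$ are conjugate, so if one of them has a fixed point then all of them do.
We therefore assume that $K$ acts freely, and we seek a contradiction.
The Borel construction $X_{hK}$ then has the cohomology of $X/K$, which vanishes in large degrees.

Let $x_1,\ldots,x_k\in H^n(X)$ be the classes corresponding to the $k$ spheres, so $x_a^2=0$ and the square-free monomials in the $x_a$ form a basis of $H^*(X)$.
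The Serre spectral sequence of $X_{hK}\to BK$ has $E_{n+1}=H^*(BK)\otimes H^*(X)$.
If $p$ is odd and $n$ is even, then $0=d_{n+1}(x_a^2)=2x_ad_{n+1}(x_a)$ forces $d_{n+1}(x_a)=0$.
The spectral sequence then degenerates, which is impossible.
We may thus assume that $n$ is odd whenever $p$ is odd.

Identify $K$ with $\FF_p^2$, and identify the quotient of $H^*(BK)$ by its nilradical with $S$.
The generators $x$ and $y$ have cohomological degree $1$ if $p=2$ and cohomological degree $2$ if $p$ is odd.
Cohomological degree $n+1$ thus corresponds to polynomial degree
\begin{equation*}
N=\begin{cases}n+1&p=2,\\(n+1)/2&p\text{ odd.}\end{cases}
\end{equation*}
The value at $g\in K$ of the form associated to a cohomology class is determined by the pullback of that class under the homomorphism $\ZZ/p\to K$ sending $1$ to $g$.
Choose generators $g_0,\ldots,g_p$ of the $p+1$ subgroups of order $p$ in $K$ which are conjugate in $G$.
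Inner automorphisms act trivially on $H^*(BG)$, so we have
\begin{equation}\label{samevalues}
f(g_0)=\cdots=f(g_p)\quad\text{for every form $f$ in the image of $H^*(BG)\to S$.}
\end{equation}

Let $CX$ be the cone on $X$, and for a subgroup $H\subseteq G$ set
\begin{equation*}
T_H^*=H^*\bigl((CX)_{hH},X_{hH}\bigr).
\end{equation*}
This is a module over $H^*((CX)_{hH})=H^*(BH)$, and the natural map $T_H^*\to H^*(BH)$ is linear over this ring and commutes with $\cA$.
The group $H^{n+1}(CX,X)=H^n(X)$ is a trivial $G$-module, and all the other groups $H^j(CX,X)$ with $j\leq 2n$ vanish.
The relative Serre spectral sequence thus has a single nonzero row in total degrees $\leq 2n$.
It follows that the $x_a$ lift uniquely to classes $w_a\in T_G^{n+1}$, and that multiplication by their restrictions gives isomorphisms
\begin{equation}\label{thomiso}
H^i(BH)^{\oplus k}\xrightarrow\sim T_H^{n+1+i}\qquad\text{for }i\leq n-1.
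\end{equation}
Let $e_a\in H^{n+1}(BG)$ be the image of $w_a$ (the transgression of $x_a$), and let $V\subseteq S_N$ be the span of the forms associated to $e_1,\ldots,e_k$.

The following fact goes back to Carlsson \cite{carlssonnonexistence,carlssonrank}.
We include a proof using the complexes of Benson--Carlson \cite{bensoncarlson}.

\begin{lemma}\label{parameters}
The forms in $V$ have no common zero in $\overline\FF_p^2\setminus 0$.
In particular, $\dim V\geq 2$.
\end{lemma}

\begin{proof}
Work in the derived category of $\FF_pK$-modules, where there is an exact triangle $C^*(CX,X)\to\FF_p\to C^*(X)$.
The class $w_a$ is a morphism $\FF_p[-n-1]\to C^*(CX,X)$ lifting $e_a:\FF_p[-n-1]\to\FF_p$.
It induces a morphism from the cone $C_a$ of $e_a$ to $C^*(X)$, which identifies the cohomology of $C_a$ with the span of $1$ and $x_a$.
The cup product is equivariant, so multiplying these morphisms gives an isomorphism $C_1\otimes\cdots\otimes C_k\to C^*(X)$.

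We recall three properties of support varieties for $K$, which are subsets of $\overline\FF_p^2$ (see \cite[Chapter 5]{benson}; bounded complexes are treated by passing to the stable module category).
The variety of $C_a$ is the zero locus of the form associated to $e_a$.
The variety of a tensor product is the intersection of the varieties of the factors.
A bounded complex with finite-dimensional cohomology has no nonzero point in its variety if its hypercohomology vanishes in large degrees.
The last property applies to $C^*(X)$, whose hypercohomology is $H^*(X_{hK})$, and the result follows.
\end{proof}

\begin{lemma}\label{stable}
If $q$ is a power of $p$ with $(p+1)q\leq N$, then $V$ is $q$-stable.
\end{lemma}

\begin{proof}
Set $R=N-2$.
Polynomial degree at most $R$ corresponds to cohomological degree at most $n-1$.
For $p=2$, let $M$ be the quotient of $T_K^*$ by its elements of degree greater than $n+1+R$.
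For $p$ odd, first divide $T_K^*$ by the submodule $H^1(BK)\cdot T_K^*$, then take the part of even degree, and then divide by the elements of degree greater than $n+1+2R$.
Each of these steps is compatible with $\cA$, since $P^i$ annihilates $H^1(BK)$ for $i>0$ when $p$ is odd.
By \eqref{thomiso} for $H=K$, the result $M$ is a Thom module of length $R$ with basis $w_1,\ldots,w_k$ (after regrading).

By \eqref{thomiso} for $H=G$, the entries of each $m_i$ lie in the image of $H^*(BG)$.
They therefore satisfy \eqref{samevalues}.
Their degree is divisible by $p-1$, so their values are unchanged by rescaling the $g_j$, and hence $M$ is balanced.
Theorem \ref{rigidity} now shows that $m_1,\ldots,m_q$ have entries in $D$.
Mapping $T_K^*\to H^*(BK)\to S$ turns the equation $P^iw=m_iw$ into $P^ie=m_ie$, where $e$ is the column of forms associated to the $e_a$.
Thus $P^iV\subseteq DV$ for $i\leq q$.
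\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that, for some power $b$ of $p$, the elements of $V$ are $b$th powers of forms of degree at most $p$.
If $N\leq p$, we take $b=1$.
Otherwise, let $q$ be the largest power of $p$ with $(p+1)q\leq N$, and let $b=\gcd(N,pq)$.
By Lemmas \ref{stable} and \ref{roots}, the elements of $V$ are the $b$th powers of the elements of a $\lfloor q/b\rfloor$-stable subspace $V'\subseteq S_{N/b}$.

Suppose that $b\leq q$.
Then $N/b$ is prime to $p$, and $V'$ is $1$-stable, so $P^1V'=0$.
By Lemma \ref{elementary}(2), every element of $V'$ vanishes on $\FF_p^2$, which contradicts Lemma \ref{parameters}.
Hence $b=pq$, and $N/b<p+1$ by maximality of $q$, as desired.

Now suppose that $f\in V$ vanishes at $g_0$.
By \eqref{samevalues}, it vanishes on all of $\FF_p^2\setminus 0$.
Its $b$th root has degree at most $p$, so $f=0$ by Lemma \ref{elementary}(1).
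Evaluation at $g_0$ is thus injective on $V$, which gives $\dim V\leq 1$ and again contradicts Lemma \ref{parameters}.
\end{proof}

\section{Conjugate involutions}\label{involutions}

To obtain Corollaries \ref{simple} and \ref{normalizers}, it remains to find four-groups whose three involutions are conjugate.

\begin{lemma}\label{fourgroup}
Every non-abelian finite simple group contains a four-group whose involutions are conjugate.
\end{lemma}

\begin{proof}
By Barry--Ward \cite{barryward}, every non-abelian finite simple group has a subgroup which is minimal simple, meaning that it is non-abelian simple and all its proper subgroups are solvable.
By Thompson \cite{thompson}, a minimal simple group is isomorphic to one of the following: $\PSL_2(s)$ with $s\geq 5$ odd, $\PSL_3(3)$, $\SL_2(2^m)$ with $m\geq 2$, or $\Sz(2^m)$ with $m\geq 3$ odd.
The groups of the first two kinds contain $A_4$.
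In $\SL_2(2^m)$ and in $\Sz(2^m)$, the center of a Sylow $2$-subgroup is elementary abelian of order $2^m$, and its nontrivial elements are permuted transitively by a cyclic group of order $2^m-1$ (see \cite{suzuki} for the Suzuki groups).
Any subgroup of order four in this center has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
Let $G$ be a non-abelian finite simple group acting freely on such a space $X$.
By Lemma \ref{fourgroup} and Theorem \ref{main}, the action of $G$ on $H^n(X;\FF_2)$ is nontrivial.
Its kernel is a proper normal subgroup, so the action is faithful.
For $X=(S^n)^k$, it follows that the action on integral homology is nontrivial as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{normalizers}]
Suppose that $\sigma$ induces an automorphism of order $2^d-1$.
The subalgebra of $\operatorname{End}(E)$ it generates has dimension at most $d$ and contains $2^d-1$ distinct units, so it is a field with $2^d$ elements.
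Thus $\sigma$ permutes the involutions of $E$ transitively, and Theorem \ref{main} applies to any four-group in $E$.
This contradicts freeness and proves (1).

For (2), suppose that $\sigma$ does not centralize $E$.
By Maschke's theorem, $E$ has a $\sigma$-invariant subgroup isomorphic to the field $\FF_2(\zeta)$, on which $\sigma$ acts as multiplication by a primitive $\ell$th root of unity $\zeta$.
By hypothesis, we have $\zeta^i+\zeta^j=1$ for some $i$ and $j$.
Then $\{0,1,\zeta^i,\zeta^j\}$ is a four-group whose involutions lie in a single orbit of $\sigma$, and Theorem \ref{main} again contradicts freeness.
\end{proof}

\begin{example}
If $\ell=2^d-1$ is a Mersenne prime, then every nonzero element of $\FF_{2^d}$ is an $\ell$th root of unity, so the hypothesis of Corollary \ref{normalizers}(2) holds.
It also holds for $\ell=73$.
Indeed, if $\zeta^9=\zeta+1$, then $\zeta^{72}=\zeta^8+1$ and so $\zeta^{73}=\zeta^9+\zeta=1$.
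\end{example}

\end{document}
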